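\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tM}{\tilde{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tcF}{\tilde{\mathcal{F}}}

\begin{document}

\begin{center}
{\large\textbf{A Short Proof of the $H_1$-Transitivity Theorem\\
for Pseudo-Anosov Maps}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\noindent\textbf{Abstract:}
Boyland proved that three properties of a rel pseudo-Anosov map $\phi$ of a
compact surface are equivalent: some iterate has a transitive lift to the
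universal Abelian cover, the spectral radius of $\phi$ on first homology is
one, and the lifted unstable foliation has a dense leaf. We give a short
proof which uses neither symbolic dynamics nor rotation sets. It rests on
comparing an open union of lifted leaves with its translates under the deck
group.

\section{Introduction}

A homeomorphism of a compact surface $M$ may have a dense orbit while none of
its lifts to an infinite cover does. For the universal Abelian cover $\tM$,
whose deck group is $H_1(M;\Z)$, Boyland (\cite{B09}) introduced the following
notion.

\begin{definition}
A homeomorphism of $M$ is \textit{$H_1$-transitive} if one of its positive
iterates has a lift to $\tM$ with a dense orbit.
\end{definition}

The main theorem of \cite{B09} decides which rel pseudo-Anosov maps $\phi$ have
this property. These are the pseudo-Anosov maps whose invariant foliations
$\cF^u$ and $\cF^s$ are allowed finitely many one-prong singularities. We write
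$\rho(\phi_*)$ for the spectral radius of $\phi$ on $H_1(M;\Z)$, and
$\tcF^u,\tcF^s$ for the lifted foliations.

\begin{theorem}[Boyland]\label{main}
For a rel pseudo-Anosov map $\phi$ of a compact orientable surface $M$,
possibly with boundary, the following are equivalent:
\begin{enumerate}
\item $\phi$ is $H_1$-transitive,
\item $\rho(\phi_*)=1$,
\item some leaf of $\tcF^u$ is dense in $\tM$.
\end{enumerate}
When they hold, some positive iterate of $\phi$ has a topologically mixing lift
to $\tM$.
\end{theorem}

The difficulty lies in deducing (a) and (c) from (b). In \cite{B09} a lift is
coded by a twisted $\Z^d$-extension of a subshift of finite type. The largest
torsion-free untwisted quotient of this extension is analyzed with rotation
sets, transitivity on finite covers, and a theorem of Coud\`ene (\cite{Cou}).
The twisting is then restored through a tower of countable state Markov shifts.
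The density of a leaf comes last, as a consequence of the transitivity of a
well chosen lift.

We go in the opposite direction and begin with the foliation, which involves no
choice of lift. Consider the deck transformations which move no nonempty open
union of unstable leaves off itself. They form a group, and a short induction
together with the connectedness of $\tM$ shows that under (b) this is the whole
deck group. Hence every nonempty open union of leaves is dense
(Proposition~\ref{dense}). It follows that we can find a point, lying over a
periodic point, whose leaves meet finitely many prescribed translates of a
rectangle. This finite condition forces both of its leaves to be dense
(Proposition~\ref{periodic}), and a lift fixing the point is then mixing. Apart
from the definition, all we need to know about $\phi$ is that its leaves and its
periodic points are dense in the compact surface $M$.

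Several ingredients are borrowed. The reduction to a unipotent matrix by
Kronecker's theorem, and the idea of an induction along a filtration adapted to
that matrix, are from \cite{B09}. The group just described is a version for
foliations of the group of essential values of a cocycle (Schmidt \cite{Sch},
and Atkinson \cite{Atk} in the topological setting). Hubert and Weiss
(\cite{HW}) use essential values on $\Z$-covers of translation surfaces.
Lemma~\ref{digits} is an easy unipotent instance of the finite digit expansions
studied by Jankauskas and Thuswaldner (\cite{JT}), and Lemma~\ref{mix} is the
usual inclination argument at a saddle. The necessity of (b) comes from the
semiconjugacy of Franks and Shub (\cite{Fr,Shub}), whose relation to
pseudo-Anosov foliations is developed in \cite{B10}. Each of these is proved
below in the form in which it is used, except for Kronecker's theorem.

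Among related results, Pollicott and Sharp (\cite{PS}) prove ergodicity of the
lifted foliations under additional hypotheses. Gogolev and Rodriguez Hertz
(\cite{GRH}) and Barthelm\'e and Lu (\cite{BL}) characterize the transitivity of
Anosov flows on Abelian covers, a setting in which the lifted dynamics commutes
with the deck group. The paper \cite{B09} also contains criteria for the total
transitivity of a prescribed lift and of a general twisted skew product. We
neither use nor reprove those criteria.

\section{Abelian Covers and Lifted Foliations}

\subsection{The universal Abelian cover}
Throughout, $M$ is connected and $H=H_1(M;\Z)\cong\Z^d$. The deck action of
$v\in H$ on $\tM$ is written $x\mapsto x+v$. A lift $g$ of $\phi^n$ satisfies
\begin{equation}\label{equi}
g(x+v)=g(x)+g_*v,\qquad\text{where } g_*=\phi_*^n .
\end{equation}
Since $\det\phi_*=\pm1$, either all eigenvalues of $\phi_*$ have modulus one, or
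there are eigenvalues both inside and outside the unit circle. Condition (b) is
the first alternative, and by convention it holds when $d=0$.

\subsection{Pseudo-Anosov maps}\label{pA}
Let $P$ be the union of $\partial M$ and the finite set of singularities. On
$M-P$ the foliations are nonsingular and transverse, and a \textit{leaf} will
mean a leaf in $M-P$ or one of its lifts. The remaining, trivial, leaves lie in
the closed nowhere dense set $P$, so they play no role in (c). The transverse
measures define lengths along leaves. For some $\lambda>1$, the map $\phi$
multiplies unstable lengths by $\lambda$ and divides stable lengths by
$\lambda$. The inverse $\phi^{-1}$ is rel pseudo-Anosov with the two foliations
exchanged.

We use two classical facts (see \cite[Expos\'e 9]{FLP} and
\cite[Chapter 14]{FM}, treating one-prongs as punctures).
\begin{itemize}
\item[(P1)] Every leaf in $M-P$ of either foliation is dense in $M$.
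\item[(P2)] The periodic points of $\phi$ are dense in $M$.
\end{itemize}

Let $X\subset\tM$ be the preimage of $M-P$. It is obtained from $\tM$ by deleting
the boundary and a closed discrete set, so it is open, dense and connected. A
\textit{rectangle} is an open subset of $X$ with coordinates $(s,t)\in(-a,a)^2$,
given by the transverse measures, in which unstable leaves are horizontal and
stable leaves are vertical. Every point of $X$ is the center of a rectangle.

Call $q\in X$ \textit{base-periodic} if it projects to a periodic point of
$\phi$. By (P2) such points are dense. If $n$ is a multiple of the period, then
some lift of $\phi^n$ fixes $q$.

\subsection{Saturated sets}
A \textit{$u$-set} is a nonempty open subset of $X$ which is a union of unstable
leaves. The \textit{saturation} of a nonempty open set $O\subset X$ is the union
of the unstable leaves meeting $O$. As in any foliation it is open, and so it is
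a $u$-set. Deck transformations and lifts of iterates take $u$-sets to $u$-sets,
and a nonempty finite intersection of $u$-sets is a $u$-set. By (P1), each
unstable leaf meets some translate of a given $u$-set $V$, and then lies in that
translate. Thus
\begin{equation}\label{cover}
X=\bigcup_{c\in H}(V+c).
\end{equation}

\begin{lemma}\label{shrink}
Let $U$ be the saturation of a rectangle $R$, and let $g$ be a lift of a positive
iterate of $\phi$ which fixes a point $q\in R$. For every $u$-set $V$ there is a
$c\in H$ such that $g^n(U)\subset V+c$ for all large $n$. If $q\in V$ we may take
$c=0$.
\end{lemma}

\begin{proof}
By \eqref{cover} we may choose $c$ with $q\in V+c$. Every leaf in $U$ meets the
vertical segment $\sigma$ of $R$ through $q$. The stable arcs $g^n(\sigma)$
contain $q$ and their lengths tend to zero, so they eventually lie in the open
set $V+c$. Since $V+c$ is a union of unstable leaves, it then contains $g^n(U)$.
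\end{proof}

\section{Lemmas}

\subsection{Integer matrices with spectral radius one}\label{alg}
Assume that $\rho(\phi_*)=1$. Kronecker's theorem states that an algebraic
integer all of whose conjugates have modulus one is a root of unity. We may
therefore fix $N>0$ so that $A=\phi_*^N$ is unipotent. The subgroups
$H_j=(A-I)^jH$ form a chain
\[
H=H_0\supset H_1\supset\dots\supset H_d=0 .
\]
If $B$ is a positive power of $A$, then $BH_j=H_j$ for all $j$. Also, since
$A-I$ divides $B-I$,
\begin{equation}\label{unip}
Bv-v\in H_{j+1}\qquad\text{for all } v\in H_j .
\end{equation}
Fix a finite set $E=-E\subset H$ which contains $0$ and a generating set of each
$H_j$.

\begin{lemma}\label{digits}
Let $B$ be a positive power of $A$. If $S\subset H$ satisfies $0\in S$ and
$BS+E\subset S$, then $S=H$.
\end{lemma}

\begin{proof}
We have $H_d\subset S$. Suppose that $H_{j+1}\subset S$. If $S$ contains a coset
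$v+H_{j+1}$ with $v\in H_j$, then by \eqref{unip} it also contains
\[
B(v+H_{j+1})+e=v+e+H_{j+1}
\]
for each $e\in E\cap H_j$. Start at $v=0$ and repeat. Every element of $H_j$ is a
sum of such $e$, so $H_j\subset S$. Downward induction gives $H_0\subset S$.
\end{proof}

\subsection{Fixed points with dense leaves}
Recall that $h:\tM\to\tM$ is \textit{topologically mixing} if, for any nonempty
open sets $O_1$ and $O_2$, the set $h^n(O_1)$ meets $O_2$ for all large $n$.

\begin{lemma}\label{mix}
Let $g$ be a lift of a positive iterate of $\phi$ which fixes $q\in X$. If the
stable and unstable leaves of $q$ are both dense in $\tM$, then $h=g^2$ is
topologically mixing and has a dense orbit.
\end{lemma}

\begin{proof}
The map $h$ preserves each of the four half-leaves at $q$. So in a rectangle
centered at $q$ it is given by $(s,t)\mapsto(\kappa s,t/\kappa)$ for some
$\kappa>1$, whenever both of these points are in the rectangle.

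Let $O_1,O_2$ be nonempty open sets. Since $O_1$ meets the stable leaf of $q$,
some $h^i(O_1)$ contains a point $(0,t)$ of the rectangle. Likewise some
$h^{-k}(O_2)$ contains a point $(s,0)$. For all large $n$ the point
$(\kappa^{-n}s,t)$ lies in $h^i(O_1)$, and its image $(s,\kappa^{-n}t)$ under
$h^n$ lies in $h^{-k}(O_2)$. Hence $h^{n+i+k}(O_1)$ meets $O_2$, and $h$ is
mixing.

In particular $\bigcup_{n\ge0}h^{-n}(O)$ is open and dense for every nonempty
open $O$. As $O$ runs through a countable base, these sets have a common point
by Baire's theorem, and its orbit is dense.
\end{proof}

\section{Transitivity of the Lifted Foliations}

In this section $\rho(\phi_*)=1$, and $A$, $H_j$ and $E$ are as in \S\ref{alg}.
Each base-periodic point is fixed by a lift $g$ of a positive iterate of
$\phi^N$, and for this lift $g_*$ is a positive power of $A$.

\subsection{Overlaps of saturated sets}
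The next proposition is the main step of the paper.

\begin{proposition}\label{dense}
If $\rho(\phi_*)=1$, then every $u$-set is dense in $\tM$.
\end{proposition}

\begin{proof}
For a $u$-set $V$ define
\[
\Delta(V)=\{v\in H: V\cap(V+v)\neq\emptyset\},
\qquad\text{and let}\qquad
\Gamma=\bigcap_V\Delta(V),
\]
the intersection being over all $u$-sets. Each $\Delta(V)$ is symmetric, contains
$0$, and is unchanged when $V$ is translated. Moreover,
\begin{equation}\label{diff}
v\in\Delta(V)\ \text{ and }\ w\in\Delta\bigl(V\cap(V+v)\bigr)
\quad\text{imply}\quad w-v\in\Delta(V),
\end{equation}
because the second hypothesis provides a point of $(V+v)\cap(V+w)$. Any
$w\in\Gamma$ satisfies that hypothesis, so by symmetry
\begin{equation}\label{absorb}
\Delta(V)-\Gamma\subset\Delta(V).
\end{equation}
Intersecting over $V$ shows that $\Gamma$ is a subgroup of $H$.

Choose a base-periodic point $q$ and a lift $g$ fixing it for which $B=g_*$ is a
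positive power of $A$. Let $U$ be the saturation of a rectangle containing $q$.
By \eqref{equi} and Lemma~\ref{shrink}, for each $u$-set $V$,
\begin{equation}\label{push}
B^n\Delta(U)=\Delta(g^n(U))\subset\Delta(V)\qquad\text{for all large } n .
\end{equation}

We show that $\Delta(U)\cap H_j\subset\Gamma$ by downward induction on $j$, the
case $j=d$ being trivial. Let $v\in\Delta(U)\cap H_j$ and let $V$ be any $u$-set.
Applying \eqref{push} to the two $u$-sets $V$ and $U\cap(U+v)$, we find an $n>0$
with
\[
B^nv\in\Delta(V)\qquad\text{and}\qquad B^nv\in\Delta\bigl(U\cap(U+v)\bigr).
\]
The second relation and \eqref{diff} give $B^nv-v\in\Delta(U)$. By \eqref{unip}
this vector is in $H_{j+1}$, so by induction it is in $\Gamma$. The first
relation and \eqref{absorb} now give
\[
v=B^nv-(B^nv-v)\in\Delta(V).
\]
Since $V$ was arbitrary, $v\in\Gamma$. This completes the induction, and the case
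$j=0$ says that $\Delta(U)\subset\Gamma$.

Consequently the open sets $\bigcup_{c\in C}(U+c)$, one for each coset $C$ of
$\Gamma$, are pairwise disjoint. By \eqref{cover} they cover the connected space
$X$. So there is just one coset, and $\Gamma=H$.

Finally, let $V$ be a $u$-set, and let $V'$ be the saturation of a nonempty open
set $O\subset X$. By \eqref{cover}, $W=V'\cap(V+c)$ is nonempty for some $c$.
Since $-c\in\Gamma$, the set $W\cap(W-c)$ is nonempty, and it is contained in
$V'\cap V$. So $V$ contains a leaf which meets $O$.
\end{proof}

\subsection{Dense leaves over periodic points}

\begin{proposition}\label{periodic}
Assume that $\rho(\phi_*)=1$ and let $R$ be a rectangle. There is a dense open
set $\Omega\subset\tM$ such that the unstable leaf of every base-periodic point
of $R\cap\Omega$ is dense in $\tM$.
\end{proposition}

\begin{proof}
Let $U$ be the saturation of $R$ and put
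\[
\Omega=\bigcap_{e\in E}(U+e).
\]
By Proposition~\ref{dense} this is a finite intersection of dense open sets, and
so it is a dense $u$-set. Let $q\in R\cap\Omega$ be base-periodic, and let $g$ be
a lift fixing $q$ for which $B=g_*$ is a positive power of $A$. By
Lemma~\ref{shrink}, after replacing $g$ by a power we have $g(U)\subset\Omega$.

The set $S=\{v\in H: q\in U+v\}$ contains $0$. If $v\in S$ and $e\in E$, then
\[
q=g(q)\in g(U)+Bv\subset U+e+Bv .
\]
Thus $BS+E\subset S$, and $S=H$ by Lemma~\ref{digits}. Applying $g^n$ to the
relations $q\in U+v$, and using $B^nH=H$, we obtain
\[
q\in g^n(U)+v\qquad\text{for all } n\ge0 \text{ and all } v\in H .
\]
By Lemma~\ref{shrink}, every $u$-set contains one of the sets $g^n(U)+v$, and
hence contains $q$. In particular $q$ lies in the saturation of each nonempty
open subset of $X$, which means that its unstable leaf is dense.
\end{proof}

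\section{Transitivity of Lifted Pseudo-Anosov Maps}

\subsection{The obstruction when $\rho(\phi_*)>1$}

\begin{proposition}\label{obstruct}
If $\rho(\phi_*)>1$, then no lift of a positive iterate of $\phi$ has a dense
orbit, and no leaf of $\tcF^u$ is dense.
\end{proposition}

\begin{proof}
Let $g$ be any lift of a positive iterate. Then $g_*$ has an eigenvalue $\mu$
with $0<|\mu|<1$, so there is a nonzero homomorphism $\ell:H\to\C$ with
$\ell\circ g_*=\mu\ell$. Integrating the lift of a closed one-form with periods
$\ell$ gives a continuous $\beta:\tM\to\C$ with $\beta(x+v)=\beta(x)+\ell(v)$.
By \eqref{equi} the function $\mu\,\beta\circ g^{-1}-\beta$ is invariant under
$H$, and so is bounded. Successive terms of the sequence
$\mu^k\beta\circ g^{-k}$ therefore differ by $O(|\mu|^k)$, uniformly on $\tM$.
The limit $f$ is continuous and satisfies
\[
f\circ g=\mu f,\qquad f(x+v)=f(x)+\ell(v).
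\]
In particular $f$ is unbounded.

If the orbit of $x$ were dense, then $|f|$ would take all its values in the
countable closed set $\{0\}\cup\{|\mu|^k|f(x)|:k\in\Z\}$. Since $\tM$ is
connected, $|f|$ would be constant, a contradiction.

For the second assertion choose $g$ to fix a point $q\in X$, and let $L$ be the
unstable leaf of $q$. For $y\in L$ we have $g^{-k}(y)\to q$, and so
$f(y)=\lim_{k\to\infty}\mu^kf(g^{-k}(y))=0$. Thus $f$ is constant on each leaf
$L+v$. The union of these leaves is dense by (P1). So in any rectangle $f$ is
constant on each of a dense family of horizontal segments, and by continuity on
every horizontal segment. Hence $f$ is constant on each unstable leaf. As $f$ is
continuous and nonconstant, no such leaf is dense.
\end{proof}

\subsection{$H_1$-transitivity}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{obstruct}, each of (a) and (c) implies (b).

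Assume (b), which then holds for $\phi^{-1}$ as well, and fix a rectangle $R$.
Proposition~\ref{periodic}, applied to $\phi$ and to $\phi^{-1}$, gives dense
open sets $\Omega^u$ and $\Omega^s$. By (P2) the nonempty open set
$R\cap\Omega^u\cap\Omega^s$ contains a base-periodic point $q$. Both leaves of
$q$ are dense in $\tM$, which proves (c). Applying Lemma~\ref{mix} to a lift
which fixes $q$ proves (a) and the last sentence of the theorem.
\end{proof}

\begin{remark}
The same proof works for any connected Abelian cover to which $\phi$ lifts. One
takes $H$ to be its deck group and reads (b) as a condition on $H\otimes\C$. If
$H$ has rank $d$ and has torsion, choose $N$ so that $A$ is also the identity on
the finite torsion subgroup. Then $H_{d+1}=0$, and the two inductions start there.
\end{remark}

\end{document}
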